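# Rothvoss's partial coloring theorem from Harris's inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rothvoss proved that in any symmetric convex set $K\subseteq\mathbb R^n$ of Gaussian measure at least $e^{-n/500}$, one can find in randomized polynomial time a point of $[-1,1]^n$ with at least $n/9000$ coordinates equal to $\pm1$. We give a short, self-contained proof. The algorithm picks a random set of coordinates and maximizes their sum over $K\cap[-1,1]^n$. The analysis uses Fubini's theorem, a union bound and Harris's inequality for monotone functions, whose three-line proof is included. It needs no isoperimetric inequality, concentration theorem, Šidák–Khatri lemma or log-concavity. The constant $1/9000$ improves to $1/600$.

## 1. Introduction

Write $\gamma_n$ for the standard Gaussian measure on $\mathbb R^n$, and put $Q=[-1,1]^n$. A set $K$ is *symmetric* if $K=-K$. As in [9], convex sets are closed. We reprove the following result.

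**Theorem 1** (Rothvoss [9, Theorem 2]). *There is a randomized polynomial-time algorithm with the following guarantee. Given a separation oracle for a symmetric convex set $K\subseteq\mathbb R^n$ with $\gamma_n(K)\ge e^{-n/500}$, it finds, with probability $1-e^{-\Omega(n)}$, a point of $K\cap Q$ with at least $n/9000$ coordinates in $\{-1,1\}$.*

### Previous proofs

The existence of such points, up to the constants, is due to Gluskin [4] and Giannopoulos [3].

Rothvoss's algorithm projects a Gaussian vector onto $K\cap Q$; see also the recent monograph [1, §4.2]. His analysis is the simplest I know. It combines the Gaussian isoperimetric inequality (or Gaussian concentration), the Šidák–Khatri lemma, a Chernoff bound and a union bound.

Eldan and Singh [2] instead maximize a Gaussian linear function. They use the Šidák–Khatri lemma, Gaussian concentration and a Gaussian form of Urysohn's inequality, and obtain weaker constants. Reis and Rothvoss [8] allow measure $e^{-Cn}$ for any constant $C$, at the price of dilating $K$. They too use concentration and Urysohn's inequality.

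### What is new

For a vector $z$ and a set $W$ of coordinates, let $z(W)=\sum_{i\in W}z_i$. A *random subset* will mean one that contains each element independently with probability $1/12$.

> **Algorithm.** Pick a random subset $W\subseteq[n]$. Maximize $y(W)$ over $y\in K\cap Q$.

**Theorem 2.** *Let $K\subseteq\mathbb R^n$ be symmetric and convex, with $\gamma_n(K)>0$. With probability at least $1-4e^{-n/300}/\gamma_n(K)$, every maximizer of $y(W)$ over $K\cap Q$ has more than $n/600$ coordinates in $\{-1,1\}$.*

When $\gamma_n(K)\ge e^{-n/500}$, the failure probability is at most $4e^{-n/750}$. Section 2 proves Theorem 2 from scratch. Section 3 deduces Theorem 1 by the same routine treatment of finite precision as in [9]. Thus Theorem 1 is proved with a different algorithm; the Gaussian projection is not reanalyzed.

We keep Rothvoss's union bound over the possible sets of tight coordinates. The new objective removes the need for his other three tools.

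| Step | In [9] | Here |
|---|---|---|
| $K$ stays large when a few coordinates are constrained | Šidák–Khatri lemma | some slice is at least average |
| A large set almost always contains a good point | Gaussian isoperimetry or concentration | one use of Harris's inequality |
| No point of the cube is that good | Chernoff bound | $y(W)\le\lvert W\rvert$ |

The main new ingredient is Lemma 4. It rests on the observation that the objective $z(W)$ is *monotone* in $z$. The idea of a linear objective is due to Eldan and Singh [2], and an objective with random signs appears in [7]. Harris's inequality has been used before to prove deviation bounds for monotone functions; see for example [10].

## 2. Proof of Theorem 2

Below, $\mathbb E$ is expectation under the standard Gaussian measure, and $\Pr$ refers to the random subset. A function on $\mathbb R^d$ is *decreasing* if it is nonincreasing in each coordinate.

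**Lemma 3** (Harris [6]). *If $f,g\ge0$ are measurable and decreasing on $\mathbb R^d$, then $\mathbb Ef\cdot\mathbb Eg\le\mathbb E[fg]$.*

*Proof.* For $d=1$, monotonicity gives $f(s)g(t)+f(t)g(s)\le f(s)g(s)+f(t)g(t)$; integrate over $s$ and $t$. For $d>1$, the averages $\bar f,\bar g$ over the last coordinate are decreasing. So $\mathbb Ef\cdot\mathbb Eg\le\mathbb E[\bar f\bar g]\le\mathbb E[fg]$, by induction and the case $d=1$. ∎

Every point $y$ of the cube satisfies $y(W)\le|W|$. The next lemma says that a large set, convex or not, almost always contains a point that does better.

**Lemma 4.** *Let $A\subseteq\mathbb R^d$ have positive measure, let $k\ge0$, and let $W$ be a random subset of $[d]$. Then*
$$\Pr\big[\,z(W)\le|W|+k\ \text{ for all }z\in A\,\big]\ \le\ \frac{e^{k/2-d/60}}{\gamma_d(A)}.$$

*Proof.* Let $\mathcal B$ be the family of sets $W$ for which the event holds. We may assume it is nonempty. Put $w(s)=e^{(1-s)/2}$, so that $\mathbb Ew=e^{5/8}$, and define
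$$f(z)=\mathbf 1\big[\,z(W)\le|W|+k\ \text{ for all }W\in\mathcal B\,\big],\qquad g(z)=\max_{W\in\mathcal B}\ \prod_{i\notin W}w(z_i).$$
Both functions are decreasing, and $f=1$ on $A$. If $f(z)=1$, then $\prod_{i\in W}w(z_i)\ge e^{-k/2}$ for every $W\in\mathcal B$. Hence $f(z)g(z)\le e^{k/2}\prod_{i=1}^dw(z_i)$ for all $z$, and Lemma 3 gives
$$\gamma_d(A)\cdot\mathbb Eg\ \le\ \mathbb E[fg]\ \le\ e^{k/2+5d/8}.\tag{1}$$

To bound $\mathbb Eg$ from below, consider for each $W\in\mathcal B$ the orthant of points $z$ with $\{i:z_i>1\}=W$. These orthants are disjoint, and on the orthant of $W$ we have $g(z)\ge\prod_{i\notin W}w(z_i)$. Therefore
$$\mathbb Eg\ \ge\ \sum_{W\in\mathcal B}\alpha^{d-|W|}\beta^{|W|},\tag{2}$$
where, with $\Phi$ the standard normal distribution function,
$$\alpha=\int_{-\infty}^1w\,d\gamma_1=e^{5/8}\,\Phi(3/2)=1.7434\ldots>1.9\cdot\tfrac{11}{12},\qquad \beta=1-\Phi(1)=0.1586\ldots>1.9\cdot\tfrac1{12}.$$
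So $\mathbb Eg\ge1.9^d\,\Pr[W\in\mathcal B]$. Insert this in (1) and use $\ln1.9=0.6418\ldots>\frac58+\frac1{60}$. ∎

**Proof of Theorem 2.** We first show that the following holds with the stated probability.

> $(*)$ For every $I\subseteq[n]$ with $|I|\le n/600$, some $m\in K$ vanishes on $I$ and has $m(W)>|W|+1$.

Fix such an $I$ and let $J=[n]\setminus I$. By Fubini's theorem there is an $a\in\mathbb R^I$ whose slice
$$A=\{z\in\mathbb R^J:(a,z)\in K\}$$
has Gaussian measure at least $\gamma_n(K)$. By symmetry, the slice over $-a$ is $-A$, which has the same measure.

Apply Lemma 4 to $A$ and to $-A$, with the random subset $W\cap J$ and with $k=|I|+1$. Except with probability at most
$$2e^{(|I|+1)/2-(n-|I|)/60}/\gamma_n(K)\ \le\ 4e^{(31|I|-n)/60}/\gamma_n(K),$$
we obtain $z\in A$ and $z'\in-A$ whose sums over $W\cap J$ both exceed $|W\cap J|+|I|+1\ge|W|+1$. The midpoint $m$ of $(a,z)$ and $(-a,z')$ is then as required.

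There are at most $(600e)^{n/600}$ sets $I$, and $\ln(600e)+\frac{31}{60}=7.91\ldots<8$. So $(*)$ fails with probability at most
$$4e^{8n/600-n/60}/\gamma_n(K)=4e^{-n/300}/\gamma_n(K).$$

Now assume $(*)$. Let $y$ be a maximizer and let $I=\{i:|y_i|=1\}$. Suppose $|I|\le n/600$, and take $m$ from $(*)$. Since $m$ vanishes on $I$, the point $(1-t)y+tm$ lies in $K\cap Q$ for small $t>0$. Since $m(W)>|W|\ge y(W)$, this point has a larger objective value than $y$, a contradiction. ∎

## 3. Finite precision: proof of Theorem 1

As in [9], we optimize with the ellipsoid method [5], in the following standard form.

> Suppose a convex set $P\subseteq\mathbb R^n$ has a separation oracle and lies between the balls of known radii $\rho\le1\le R$ about the origin. For $W\subseteq[n]$ and $0<\eta\le1$, one can find a point of $P$ that maximizes $y(W)$ up to additive error $\eta$, in time polynomial in $n$ and $\log(R/(\rho\eta))$.

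The usual statement returns a point within a prescribed distance $\eta'$ of $P$. Dividing that point by $1+\eta'/\rho$ puts it in $P$.

First, $K$ contains the ball of radius $r=e^{-n/500}$. Indeed, if $x\notin K$, then separation and symmetry put $K$ in a strip of width $2\|x\|_2$. Hence $r\le\gamma_n(K)\le2\|x\|_2/\sqrt{2\pi}<\|x\|_2$.

**The case $n>9000$.** We shrink $K$ slightly, optimize approximately, and round. Let
$$L=\big(1-\tfrac1{2n}\big)K\ \cap\ [-n,n]^n.$$
A change of variables gives $\gamma_n(sK)\ge s^n\gamma_n(K)$ for $0<s\le1$. Therefore
$$\gamma_n(L)\ge\tfrac12\gamma_n(K)-2ne^{-n^2/2}\ge\tfrac14e^{-n/500}.$$
So $(*)$ holds for $L$, except with probability at most $16e^{-n/750}\le e^{-n/1000}$. Assume that it holds.

Put $t=2^{-n}/n$, and compute $y\in L\cap Q$ with $y(W)$ within $t$ of the maximum. Let $I=\{i:|y_i|>1-2^{-n}\}$. Suppose $|I|\le n/600$, and take $m\in L$ from $(*)$. Since $m$ vanishes on $I$ and $\|tm\|_\infty\le2^{-n}$, the point $(1-t)y+tm$ lies in $L\cap Q$. It improves the objective by $t\,(m(W)-y(W))>t$, which is impossible. Hence $|I|>n/600$.

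Output the point $\bar y\in Q$ obtained by replacing $y_i$ with its sign for each $i\in I$. We have $\|2n(\bar y-y)\|_2\le2n^{3/2}2^{-n}\le r$, so
$$\bar y=y+(\bar y-y)\in\big(1-\tfrac1{2n}\big)K+\tfrac1{2n}K=K.$$

**The case $n\le9000$.** Here one coordinate in $\{-1,1\}$ suffices. Since $\gamma_n(2Q)<0.96^n<\gamma_n(K)$, the set $K$ is not contained in $2Q$. By convexity and symmetry, some coordinate has maximum $2$ over $K\cap2Q$. Maximizing each coordinate over $K\cap2Q$ up to error $1$ therefore finds a point $z\in K$ with $\|z\|_\infty\ge1$. Output $z/\|z\|_\infty$.

For every $n$, the algorithm runs in polynomial time and fails with probability at most $e^{-n/1000}$. ∎

## 4. Two remarks

**Arbitrary starting points.** To iterate partial colorings, as in Spencer's theorem, one needs a point of $(c+K)\cap Q$ for a given $c\in Q$. Reflect coordinates so that $c\ge0$, and maximize $y(W)$ over $(c+K)\cap Q$. The last paragraph of Section 2 applies with $c+m$ in place of $m$. Indeed, the coordinates of $c+m$ in $I$ lie in $[-1,1]$, and $(c+m)(W)\ge m(W)>|W|$. So Theorem 2 holds for every starting point, with the same constants. The corresponding result [9, Corollary 10] uses an additional rescaling argument and gives $n/18000$ coordinates.

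**Other product measures.** The numerical values in Lemma 4 serve only to make the constants explicit. Let $\mu$ be any symmetric probability measure on $\mathbb R$ with $\beta=\mu((1,\infty))>0$, such that $w(s)=e^{\lambda(1-s)}$ is integrable for some $\lambda>0$. Put $\alpha=\int_{s\le1}w\,d\mu$, and include each coordinate in $W$ with probability $\beta/(\alpha+\beta)$. The arguments for (1) and (2) bound the probability in Lemma 4 by $e^{\lambda k}\kappa^d/\mu^d(A)$, where
$$\kappa=\frac{\int w\,d\mu}{\alpha+\beta}=\frac{\int w\,d\mu}{\int\max(w,1)\,d\mu}<1.$$
The rest of Section 2 uses only that $\mu^n$ is a symmetric product measure. So Theorem 2 holds with $\mu^n$ in place of $\gamma_n$, with positive constants depending only on $\mu$.
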